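\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\modd}{\mathsf{mod}}
\DeclareMathOperator{\bimod}{\mathsf{bimod}}
\DeclareMathOperator{\stmod}{\mathsf{stmod}}
\DeclareMathOperator{\st}{\mathsf{st}}
\DeclareMathOperator{\St}{\mathsf{St}}
\DeclareMathOperator{\drin}{\mathsf{Z}}
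\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bT}{\mathbf T}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\unit}{\mathbf 1}
\newcommand{\stZ}{\st(\drin(\bC))}
\newcommand{\StZ}{\St(\drin(\bC))}

\begin{document}

\title{Balmer Spectra and Induction to the Drinfeld Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vashaw's theorems comparing the Balmer spectrum of the stable category of a finite tensor category with that of its Drinfeld center. If $L$ is left adjoint to the forgetful functor $F$, we show that $M$ and $FL(M^*\otimes M)$ always generate the same thick ideal. This gives a formula for the inverse of the comparison map, which replaces the localization functors and the prime existence theorem of the original proof. The argument needs no braiding. It shows that the comparison map is always a closed embedding, and it answers a question of Negron and Pevtsova on central generation of thick ideals.
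\end{abstract}

\maketitle

\section*{Introduction}

The Balmer spectrum \cite{Balmer1} organizes the thick ideals of a tensor triangulated category into a topological space. Its noncommutative version \cite{BKS,NVY1} applies to the stable category $\st(\bC)$ of any finite tensor category $\bC$. The Drinfeld center $\drin(\bC)$ is a braided finite tensor category with a forgetful functor $F:\drin(\bC)\to\bC$. As for a ring and its center, ideals can be extended and contracted:
\[
\Psi(\bI)=\langle FX : X\in\bI\rangle,\qquad
\Lambda(\bJ)=\{X\in\stZ : FX\in\bJ\},
\]
for thick ideals $\bI$ of $\stZ$ and $\bJ$ of $\st(\bC)$.

Vashaw \cite[Theorem A]{Vashaw} showed that contraction defines a continuous map $f:\Spc\st(\bC)\to\Spc\stZ$. His main results \cite[Theorems B and C]{Vashaw} bound the image of $f$ and give a criterion for $f$ to be a homeomorphism, and \cite[Theorem D]{Vashaw} applies them to Hopf algebras. To place a prime in the image of $f$, he uses Rickard's localization functors (and hence Brown representability), Neeman's description of the compact objects of a localizing subcategory, an auxiliary support datum, the semiprimeness of thick ideals, and the existence theorem for noncommutative primes.

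We know of no other proof of these theorems, but there are close analogues in the symmetric setting. Balmer \cite[Theorem 1.7]{Balmer2} proved that if a tensor triangulated functor with rigid source has a right adjoint $U$, then the induced map of spectra has as its image the support of $U(\unit)$. There too the preimage of a prime comes from an existence theorem. Barthel--Castellana--Heard--Sanders \cite{BCHS} deduce surjectivity from conservativity by means of homological spectra. Miller \cite{Miller} adapts part of \cite{Balmer2} to completely prime ideals in the noncommutative setting.

Our approach is to write the preimage down. Let $L$ be the left adjoint of $F$, and set
\[
A=L(\unit),\qquad c(M)=L(M^*\otimes M).
\]
Each of Theorems A--D below contains the theorem of \cite{Vashaw} with the same letter.

Section \ref{s:prelim} fixes notation and states the standard facts about finite tensor categories that we use. In Section \ref{s:main} we first show that $\langle M\rangle=\langle Fc(M)\rangle$. One containment comes from the duality axiom, and the other from a composition series. The following theorem is a formal consequence of this and the projection formula.

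\begin{introtheorem}[See Proposition \ref{p:f} and Theorem \ref{t:embedding}]
Let $\bC$ be a finite tensor category. The forgetful functor induces a monoidal triangulated functor $\stZ\to\st(\bC)$, and $\Lambda$ restricts to a continuous map $f:\Spc\st(\bC)\to\Spc\stZ$. This map is a homeomorphism onto the closed set $\{\bP: A\notin\bP\}$, with inverse
\[
\bP\mapsto\Psi(\bP)=\{M\in\st(\bC): c(M)\in\bP\}.
\]
Moreover, $\Psi\Lambda(\bJ)=\bJ$ for every thick ideal $\bJ$ of $\st(\bC)$.
\end{introtheorem}

Vashaw's hypotheses involve the stable categories $\St(\bC)$ and $\StZ$ of ind-objects. We relate them to $A$ by testing them on a single mapping cone.

\begin{introtheorem}[See Theorem \ref{t:main}]
Let $\bK$ be the kernel of $F:\StZ\to\St(\bC)$. Then, as subsets of $\Spc\stZ$,
\[
\{\bP:\bK\subseteq\Loc(\bP)\}\ \subseteq\ \im f\ \subseteq\ \{\bP:\bK\cap\stZ\subseteq\bP\}.
\]
\end{introtheorem}

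Following \cite{Vashaw}, say that $\bC$ has \emph{Property} $(*)$ if an object $X$ of $\Ind(\drin(\bC))$ is projective whenever $FX$ is. The next theorem is proved in \cite{Vashaw} for braided $\bC$.

\begin{introtheorem}[See Theorem \ref{t:main}]
Let $\bC$ be a finite tensor category with Property $(*)$. Then $f$ is a homeomorphism, and $\Psi$ is a bijection from the thick ideals of $\stZ$ to those of $\st(\bC)$, with inverse $\Lambda$.
\end{introtheorem}

The proofs of Theorems A--C occupy Sections \ref{ss:f}--\ref{ss:kernel}. They use none of the five tools listed above, and quote no theorem of tensor triangular geometry. Section \ref{ss:converse} adds the converse of Theorem C and recovers the statements of \cite{Vashaw} about support data. In Section \ref{s:applications} we turn to Hopf algebras, where the two families treated separately in \cite{Vashaw} become instances of one statement.

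\begin{introtheorem}[See Proposition \ref{p:hopf} and Corollary \ref{c:examples}]
Let $H$ be a finite-dimensional unimodular cosemisimple Hopf algebra. Then $f:\Spc\stmod(H)\to\Spc\stmod(D(H))$ is a homeomorphism, and $\Psi$ is a bijection on thick ideals. This applies to
\begin{enumerate}
\item finite-dimensional cosemisimple quasitriangular Hopf algebras, among them group algebras of finite groups;
\item Benson--Witherspoon smash coproducts $(\kk[G]\#\kk\Gamma)^*$ with $|\Gamma|$ invertible in $\kk$.
\end{enumerate}
\end{introtheorem}

The equality $\Psi\Lambda=\id$ says that every thick ideal of $\st(\bC)$ is generated by objects that lift to the center. This answers \cite[Question 4.2]{NP}. Central generation was known for Benson--Witherspoon algebras \cite[Lemma 3.3.3]{Vashaw} and for the families studied in \cite{NP}; see \cite{DM} for some of its consequences. As far as we know, the generator $c(M)$ and the resulting inverse of $f$ are new. The other techniques have precedents, which we indicate where they are used.

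\section{Preliminaries}
\label{s:prelim}

\subsection{Thick ideals and spectra}

Let $\bT$ be an essentially small monoidal triangulated category. A \emph{thick ideal} is a thick subcategory stable under tensoring on either side with objects of $\bT$, and $\langle\mathcal S\rangle$ is the smallest thick ideal containing a collection $\mathcal S$. A proper thick ideal $\bP$ is \emph{prime} if, for thick ideals $\bI_1$ and $\bI_2$, the containment $\bI_1\otimes\bI_2\subseteq\bP$ forces $\bI_1\subseteq\bP$ or $\bI_2\subseteq\bP$. The primes form the space $\Spc\bT$, whose closed sets are the intersections of the sets
\[
V(X)=\{\bP: X\notin\bP\},\qquad X\in\bT.
\]

The preimage of a thick subcategory under a triangulated functor is thick. Thus, to check that such a functor carries one thick subcategory into another, it suffices to check on generators. For example, if $\bT$ is braided then $\langle X\rangle\otimes\langle Y\rangle\subseteq\langle X\otimes Y\rangle$, so a prime containing $X\otimes Y$ contains $X$ or $Y$.

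\subsection{Finite tensor categories and stable categories}

Throughout, $\bC$ is a finite tensor category over an algebraically closed field $\kk$, with the conventions of \cite{EGNO}. The left dual of $M$ comes with maps $\ev:M^*\otimes M\to\unit$ and $\coev:\unit\to M\otimes M^*$. The tensor product is biexact, the projective objects are the injective objects, and they form a tensor ideal. Factoring them out gives the monoidal triangulated category $\st(\bC)$, whose triangles come from short exact sequences. An exact functor preserving projectives induces a triangulated functor of stable categories.

As an abelian category, $\bC$ is the category $\modd(E)$ of finite-dimensional modules over a finite-dimensional algebra $E$, and $\Ind(\bC)=\Mod(E)$. The stable category $\St(\bC)$ of $\Ind(\bC)$ is also monoidal triangulated, and has coproducts given by direct sums of modules. It contains $\st(\bC)$ as a full subcategory, and each $U\in\st(\bC)$ is \emph{compact}: $\Hom(U,-)$ commutes with coproducts. See \cite[Appendix A]{NVY3}. We write $\Loc(\mathcal S)$ for the smallest triangulated subcategory containing $\mathcal S$ and closed under coproducts.

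Let $\bimod(E)$ be the category of finite-dimensional $E$-bimodules, and write $Y^\vee=\Hom_\kk(Y,\kk)$. Since $\bimod(E)$ is the Deligne product $\bC\boxtimes\bC^{\mathrm{op}}$, we have the following \cite[Proposition 1.11.2]{EGNO}.

\begin{proposition}
\label{p:deligne}
If $B:\bC\times\bC^{\mathrm{op}}\to\bC$ is bilinear and exact in each variable, then there is an exact linear functor $T:\bimod(E)\to\bC$ with $T(X\otimes_\kk Y^\vee)\cong B(X,Y)$, naturally in $X$ and $Y$.
\end{proposition}

\subsection{The Drinfeld center and induction}

An object $X$ of $\drin(\bC)$ is an object $FX$ of $\bC$ together with isomorphisms $N\otimes FX\cong FX\otimes N$, natural and multiplicative in $N\in\bC$. We use two standard facts. The first is due to Etingof--Ostrik \cite{EO}. The second is due to Day--Street \cite{DS}; see also \cite{BV} and \cite[Section 3]{Shimizu1}.

\begin{proposition}
\label{p:center}
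\leavevmode
\begin{enumerate}
\item The category $\drin(\bC)$ is a braided finite tensor category. The functor $F$ is exact and monoidal, and it preserves projectives.
\item The functor $F$ has a left adjoint $L$, and $FL(M)\cong\int^{Y\in\bC}Y^*\otimes M\otimes Y$.
\end{enumerate}
\end{proposition}

When $\bC=\modd(H)$ for a Hopf algebra $H$, the center is the module category of the Drinfeld double $D(H)$, and $L=D(H)\otimes_H-$.

\begin{lemma}
\label{l:L}
The functor $L$ is exact and preserves projectives. There is a natural isomorphism
\begin{equation}
\label{e:projection}
L(M\otimes FX)\cong L(M)\otimes X .
\end{equation}
\end{lemma}

\begin{proof}
A left adjoint of an exact functor preserves projectives. If $I$ is injective then so is $FI$, and therefore $\Hom(L-,I)\cong\Hom(-,FI)$ is exact. Hence $L$ is exact. The isomorphism follows by Yoneda's lemma from
\begin{align*}
\Hom(L(M\otimes FX),Y)&\cong\Hom(M,F(Y\otimes X^*))\\
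&\cong\Hom(L(M)\otimes X,Y).\qedhere
\end{align*}
\end{proof}

It follows that $F$ and $L$ induce triangulated functors between $\stZ$ and $\st(\bC)$. Their extensions to ind-objects are exact and preserve coproducts, hence also projectives, so they induce coproduct-preserving triangulated functors between $\StZ$ and $\St(\bC)$. The functors induced by $F$ are monoidal.

\begin{notation}
We keep the letters $F$ and $L$ for all these functors. The symbols $\Psi$, $\Lambda$, $A$, $c(M)$ and $\bK$ are as in the introduction. Note that $A\cong c(\unit)$, that $LF(X)\cong A\otimes X$ by \eqref{e:projection}, and that Property $(*)$ means $\bK=0$.
\end{notation}

\section{Induction and Balmer Spectra}
\label{s:main}

In this section $\bI$ denotes a thick ideal of $\stZ$, and $\bJ$ a thick ideal of $\st(\bC)$.

\subsection{Extension and contraction of ideals}
\label{ss:f}

Since $F$ is monoidal and triangulated, $\Lambda(\bJ)$ is a thick ideal. Since $FX$ commutes with every object, the family
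\begin{equation}
\label{e:generators}
N\otimes FX,\qquad N\in\st(\bC),\ X\in\bI,
\end{equation}
is stable up to isomorphism under tensoring on both sides. It therefore generates $\Psi(\bI)$ as a thick subcategory. The next proof is essentially that of \cite{Vashaw}.

\begin{proposition}
\label{p:f}
The map $\Lambda$ restricts to a continuous map $f:\Spc\st(\bC)\to\Spc\stZ$.
\end{proposition}

\begin{proof}
Let $\bQ$ be prime. Then $\unit\notin\Lambda(\bQ)$. If $\bI_1\otimes\bI_2\subseteq\Lambda(\bQ)$, then checking on the generators \eqref{e:generators} gives $\Psi(\bI_1)\otimes\Psi(\bI_2)\subseteq\bQ$. So $\Psi(\bI_i)\subseteq\bQ$ for some $i$, that is, $\bI_i\subseteq\Lambda(\bQ)$. Continuity follows from $f^{-1}(V(X))=V(FX)$.
\end{proof}

\subsection{A central generator for each principal ideal}

The following lemma is the key step. Part (2) is the use of the projection formula made in \cite[Theorem 1.7]{Balmer2}. In part (3) we compute the coend in the Deligne product, as Shimizu does in \cite[Section 3]{Shimizu1} and \cite[Section 4]{Shimizu2}.

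\begin{lemma}
\label{l:key}
Let $M$ be an object of $\bC$.
\begin{enumerate}
\item $M$ is a direct summand of $M\otimes Fc(M)$.
\item If $M\in\Psi(\bI)$, then $L(M)\in\bI$.
\item If $M\in\bJ$, then $FL(M)\in\bJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By adjunction, $\ev:M^*\otimes M\to\unit=F(\unit)$ factors through $FL(M^*\otimes M)$. Hence $\id_M=(\id_M\otimes\ev)(\coev\otimes\id_M)$ factors through $M\otimes Fc(M)$.

(2) By \eqref{e:projection}, $L$ sends each generator $N\otimes FX$ in \eqref{e:generators} to $L(N)\otimes X\in\bI$.

(3) Proposition \ref{p:deligne} gives an exact functor $T:\bimod(E)\to\bC$ with
\[
T(X\otimes_\kk Y^\vee)\cong Y^*\otimes M\otimes X .
\]
The matrix coefficient maps $Y\otimes_\kk Y^\vee\to E^\vee$ exhibit the bimodule $E^\vee$ as $\int^YY\otimes_\kk Y^\vee$; this is dual to the fact that $E$ is the endomorphism algebra of the forgetful functor from $\modd(E)$ to vector spaces. A right exact linear functor between finite abelian categories has a right adjoint, so $T$ preserves this coend. Thus $FL(M)\cong T(E^\vee)$ by Proposition \ref{p:center}(2).

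As $\kk$ is algebraically closed, each simple bimodule has the form $X\otimes_\kk Y^\vee$. Applying $T$ to a composition series of $E^\vee$ therefore gives a finite filtration of $FL(M)$ with subquotients of the form $Y^*\otimes M\otimes X$. These lie in $\bJ$, and hence so does $FL(M)$.
\end{proof}

\begin{remark}
For braided $\bC$, the case of \cite[Theorem C]{Vashaw}, the coend is not needed. Every $M$ then has the form $FX$, so $FL(M)\cong FA\otimes M$, and (3) follows.
\end{remark}

\begin{proposition}
\label{p:membership}
For $M\in\st(\bC)$ and $X\in\stZ$, we have
\begin{enumerate}
\item $M\in\bJ$ if and only if $c(M)\in\Lambda(\bJ)$;
\item $M\in\Psi(\bI)$ if and only if $c(M)\in\bI$;
\item $X\in\Lambda\Psi(\bI)$ if and only if $A\otimes X\in\bI$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) and (2), the forward implications are Lemma \ref{l:key}(3) and (2) respectively, applied to $M^*\otimes M$. Both reverse implications follow from Lemma \ref{l:key}(1). In (3), recall that $A\otimes X\cong LF(X)$. The forward implication is Lemma \ref{l:key}(2) applied to $FX$. The reverse holds because $FX$ is a direct summand of $FLF(X)$, by the unit--counit identity.
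\end{proof}

\subsection{The inverse of prime ideal contraction}

We can now invert $f$ on its image, which completes the proof of Theorem A.

\begin{theorem}
\label{t:embedding}
We have $\Psi\Lambda=\id$. The map $f$ is a homeomorphism from $\Spc\st(\bC)$ onto $V(A)$, with inverse $\Psi$.
\end{theorem}

\begin{proof}
Parts (1) and (2) of Proposition \ref{p:membership} give $\Psi\Lambda=\id$. Part (1) with $M=\unit$ gives $\im f\subseteq V(A)$.

Let $\bP\in V(A)$. Since $\bP$ is prime and $A\notin\bP$, part (3) gives $\Lambda\Psi(\bP)=\bP$. In particular $\Psi(\bP)$ is proper. If $\bJ_1\otimes\bJ_2\subseteq\Psi(\bP)$, then
\[
\Lambda(\bJ_1)\otimes\Lambda(\bJ_2)\subseteq\Lambda\Psi(\bP)=\bP .
\]
So $\Lambda(\bJ_i)\subseteq\bP$ for some $i$, and then $\bJ_i=\Psi\Lambda(\bJ_i)\subseteq\Psi(\bP)$. Thus $\Psi(\bP)$ is prime, and $\Psi:V(A)\to\Spc\st(\bC)$ is inverse to $f$. It is continuous because, by part (2), the preimage of $V(M)$ is $V(A)\cap V(c(M))$.
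\end{proof}

\subsection{The kernel of the forgetful functor}
\label{ss:kernel}

It remains to relate $A$ to $\bK$. The first paragraph of the next proof is an elementary form of the factorization argument in \cite[Section 2]{Neeman}. The object $W$ is a mapping telescope of the kind used in \cite{HS,Rickard}.

\begin{lemma}
\label{l:telescope}
Suppose that $\bK\subseteq\Loc(\bI)$. If $X\in\stZ$ and $A\otimes X\in\bI$, then $X\in\bI$.
\end{lemma}

\begin{proof}
Call a morphism of $\stZ$ an \emph{$\bI$-equivalence} if its cone lies in $\bI$. These morphisms are closed under composition, by the octahedral axiom. Every $Y\in\Loc(\bI)$ has the following property:
\begin{quote}
$(\dagger)$ for each $g:U\to Y$ with $U\in\stZ$, there is an $\bI$-equivalence $s:U'\to U$ with $gs=0$.
\end{quote}
Indeed, for $Y\in\bI$ we obtain $s$ by completing $g$ to a triangle. The property is preserved by shifts. It is preserved by extensions $Y'\to Y\to Y''$: first annihilate the composite to $Y''$, then lift to $Y'$ and annihilate the lift. It is therefore preserved by finite coproducts, and so by all coproducts, as $U$ is compact.

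Complete the counit $\varepsilon:A=LF(\unit)\to\unit$ to a triangle $A\to\unit\xrightarrow{\xi}N\to\Sigma A$. Since $F\varepsilon$ is a split epimorphism, $F\xi=0$. Put
\[
X_n=N^{\otimes n}\otimes X,\qquad \xi_n=\xi\otimes\id:X_n\to X_{n+1}\qquad(n\ge0).
\]
Then $F\xi_n=0$. Also $\xi_n$ is an $\bI$-equivalence, since its cone is $\Sigma A\otimes X_n\cong\Sigma(N^{\otimes n}\otimes A\otimes X)$. Let $\sigma$ be the endomorphism of $S=\bigoplus_{n\geq0}X_n$ with components $\xi_n$, and form a triangle
\[
S\xrightarrow{\ 1-\sigma\ }S\longrightarrow W\longrightarrow\Sigma S .
\]
As $F$ preserves coproducts, $F(1-\sigma)$ is the identity. So $W\in\bK\subseteq\Loc(\bI)$.

Let $\iota:X=X_0\to S$ be the inclusion, and apply $(\dagger)$ to the composite $X\to S\to W$. We get an $\bI$-equivalence $s:U\to X$ such that $\iota s=(1-\sigma)u$ for some $u:U\to S$. The components of $u$ satisfy $u_0=s$ and $u_{n+1}=\xi_nu_n$, so they are all $\bI$-equivalences. By compactness, $u_n=0$ for large $n$. The cone $X_n\oplus\Sigma U$ of this zero map thus lies in $\bI$. Hence $U\in\bI$, and since $s$ is an $\bI$-equivalence, $X\in\bI$.
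\end{proof}

Theorems B and C now follow.

\begin{theorem}
\label{t:main}
Let $\bC$ be a finite tensor category.
\begin{enumerate}
\item If $\bK\subseteq\Loc(\bI)$, then $\Lambda\Psi(\bI)=\bI$.
\item Every prime $\bP$ with $\bK\subseteq\Loc(\bP)$ lies in $\im f$, and every prime in $\im f$ contains $\bK\cap\stZ$.
\item If $\bC$ has Property $(*)$, then $f$ is a homeomorphism, and $\Psi$ and $\Lambda$ are mutually inverse bijections on thick ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Combine Lemma \ref{l:telescope} with Proposition \ref{p:membership}(3).

(2) If $\bK\subseteq\Loc(\bP)$, then Lemma \ref{l:telescope} with $X=\unit$ shows that $A\notin\bP$. So $\bP\in\im f$ by Theorem \ref{t:embedding}. For the second claim, $f(\bQ)\supseteq\Lambda(0)=\bK\cap\stZ$.

(3) Here $\bK=0$, so (1) gives $\Lambda\Psi=\id$ and (2) shows that $f$ is surjective. Theorem \ref{t:embedding} gives the rest.
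\end{proof}

\subsection{Converses and support data}
\label{ss:converse}

We now recover the remaining assertions of \cite[Theorem 2.5.1]{Vashaw}, again without a braiding. In this subsection only, we use the fact that in a rigid monoidal triangulated category each thick ideal is the intersection of the primes containing it \cite[Proposition 4.1.1]{NVY2}.

\begin{proposition}
\label{p:converse}
The following are equivalent:
\begin{enumerate}
\item $\bC$ has Property $(*)$;
\item $\Lambda\Psi=\id$;
\item $f$ is surjective;
\item $\langle A\rangle=\stZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem \ref{t:main} shows that (1) implies (2). Under (2), an ideal containing $A$ contains $\unit$ by Proposition \ref{p:membership}(3), so $V(A)$ is the whole spectrum and (3) holds. Under (3), no prime contains $A$, which gives (4).

Assume (4), and let $X\in\bK$. The natural isomorphism $LF\cong A\otimes-$ extends to ind-objects, so $A\otimes X\cong0$ in $\StZ$. The objects $Y\in\stZ$ with $Y\otimes X\cong0$ form a thick ideal. It contains $A$, hence $\unit$, and so $X\cong0$.
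\end{proof}

For a thick ideal $\bI$ of $\stZ$ and a union $S$ of closed subsets of $\Spc\st(\bC)$, put
\[
\Phi(\bI)=\bigcup_{X\in\bI}V(FX),\qquad \Theta(S)=\{X\in\stZ:V(FX)\subseteq S\}.
\]
These are the maps $\Phi_W$ and $\Theta_W$ of \cite{Vashaw}.

\begin{proposition}
We have $\Theta\Phi=\Lambda\Psi$, so $\Theta\Phi=\id$ exactly when Property $(*)$ holds. If $\Spc\st(\bC)$ is Noetherian, then $\Phi\Theta=\id$.
\end{proposition}

\begin{proof}
An object $X$ lies in $\Theta\Phi(\bI)$ exactly when $FX$ lies in every prime containing $\Psi(\bI)$, that is, when $FX\in\Psi(\bI)$.

In the Noetherian case each closed set is a finite intersection $V(M_1)\cap\dots\cap V(M_n)$. By Proposition \ref{p:membership}(1), this equals $f^{-1}(V(X))=V(FX)$ for $X=c(M_1)\otimes\dots\otimes c(M_n)$. So $S$ is the union of the sets $V(FX)$ that it contains.
\end{proof}

\section{Applications}
\label{s:applications}

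\subsection{Unimodular cosemisimple Hopf algebras}

Let $H$ be a finite-dimensional Hopf algebra with counit $\epsilon$ and antipode $S$. If $H$ is cosemisimple, there is an integral $\lambda\in H^*$ with $\lambda(1)=1$ and $\lambda(x_1)x_2=\lambda(x)1$, in Sweedler notation \cite[Chapter 2]{Montgomery}. If $H$ is also unimodular, then $\lambda(xy)=\lambda(S^2(y)x)$ by \cite[Theorem 3]{Radford}, and consequently
\begin{equation}
\label{e:invariant}
\lambda(S(h_1)xh_2)=\lambda(S^2(h_2)S(h_1)x)=\epsilon(h)\lambda(x).
\end{equation}
The splitting in the next proposition is known: \cite[Corollary 3.2.2]{Vashaw} extracts it from the proof of \cite[Proposition 7.18.15]{EGNO}. We verify it by averaging.

\begin{proposition}
\label{p:hopf}
If $H$ is unimodular and cosemisimple, then $\varepsilon:A\to\unit$ splits. Hence $\modd(H)$ has Property $(*)$, the map $f$ is a homeomorphism, and $\Psi$ is a bijection on thick ideals.
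\end{proposition}

\begin{proof}
Regard $A$ as a Yetter--Drinfeld module: an $H$-module with a left coaction $v\mapsto v_{-1}\otimes v_0$ such that
\[
h_1v_{-1}\otimes h_2v_0=(h_1v)_{-1}h_2\otimes(h_1v)_0 .
\]
Since $F\varepsilon$ splits, there is an $H$-invariant $v\in A$ with $\varepsilon(v)=1$. For this $v$ the right side above is $v_{-1}h\otimes v_0$, so
\[
v_{-1}\otimes hv_0=S(h_1)h_2v_{-1}\otimes h_3v_0=S(h_1)v_{-1}h_2\otimes v_0 .
\]
Put $w=\lambda(v_{-1})v_0$. The last identity and \eqref{e:invariant} give $hw=\epsilon(h)w$. The vector $w$ is coinvariant because $\lambda$ is an integral, and $\varepsilon(w)=\lambda(1)=1$ because $\varepsilon$ is colinear. So $w$ defines a section of $\varepsilon$. Now apply Proposition \ref{p:converse} and Theorem \ref{t:main}.
\end{proof}

\subsection{Quasitriangular Hopf algebras and smash coproducts}

Let $\Gamma$ be a finite group acting by automorphisms on a finite group $G$. We write $\kk[G]$ for the algebra of functions on $G$, and $p_e$ for the characteristic function of the identity element of either group.

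\begin{corollary}
\label{c:examples}
Proposition \ref{p:hopf} applies when $H$ is cosemisimple and quasitriangular, and when $H=(\kk[G]\#\kk\Gamma)^*$ with $|\Gamma|$ invertible in $\kk$.
\end{corollary}

\begin{proof}
As in \cite{Vashaw}, the first case follows from Gelaki's theorem that a finite-dimensional cosemisimple quasitriangular Hopf algebra is unimodular \cite[Theorem 1.3.6]{Gelaki}.

In the second case, $H\cong\kk G\otimes\kk[\Gamma]$ as an augmented algebra. So $(\sum_{g\in G}g)\otimes p_e$ is a two-sided integral, and $H$ is unimodular. The element $p_e\#\sum_{\gamma\in\Gamma}\gamma$ is a left integral of $H^*$ with counit $|\Gamma|\neq0$. Hence $H^*$ is semisimple by Maschke's theorem \cite[Theorem 2.2.1]{Montgomery}.
\end{proof}

\end{document}
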